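\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}^{1+\alpha}}
\newcommand{\heading}[1]{\vspace{1cm}\centerline{\bf #1}%
\addcontentsline{toc}{part}{#1}\vspace{6mm}}

\title[Transfer operators and lower Darboux sums]{Transfer operators, lower Darboux sums and generic piecewise expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Smania obtained quasi-compactness on Besov spaces, the Lasota--Yorke inequality and Besov-positive invariant densities for generic piecewise expanding maps on $\R^D$. We give a short proof from first principles, including the genericity. We also show that the original statement needs a mild condition on the outer boundary of the phase space.
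\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\heading{I. INTRODUCTION.}

Arbieto and Smania \cite{AS} developed a theory of transfer operators on the Besov spaces of \cite{Sbesov}, and Smania applied it to many examples in \cite{S}. The most elaborate of these concerns piecewise $C^{1+}$ expanding maps on $\R^D$. For an open and dense set of such maps, the transfer operator satisfies the Lasota--Yorke inequality on $\B^s_{1,q}$, and its essential spectral radius is at most $\lambda_1^{-Ds}$, where $\lambda_1$ is the least expansion. Moreover each invariant density is a positive combination of indicators of dyadic cubes. This is the result we reprove, as Theorem \ref{main}.

The proof in \cite{S} follows the shape of the image of a cube through all the singular values of the derivative. It then uses regular domains, regular potentials and the slicing theorems of \cite{AS}. For genericity it refers to a transversality argument of Cowieson \cite{C}, with Whitney stratifications.

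We replace the analytic part by one estimate, Proposition \ref{key}. Push the indicator of a cube forward, and approximate the result from below by dyadic step functions. The mass that is lost comes from a thin layer around the cuts, which we measure \emph{before} applying the map. The shape of the image and the size of the jacobian then play no role. The increments of the approximations are nonnegative, so the same estimate gives the spectral bound and the positivity.

Genericity comes from a dimension count: an orbit determines the perturbation that produces it, and bad orbits have one parameter fewer than perturbations. This bounds the complexity on a dense set. One further explicit perturbation leaves enough room to keep the exact bound $\lambda_1^{-Ds}$ on an open set. We use only textbook analysis, and no result of the papers cited.

Several ideas are borrowed. Acting on one atom at a time, and keeping track of positive representations, come from \cite{AS}. Pulling back a boundary layer to control an oscillation is the mechanism of Saussol \cite{Sa}, who built on Keller \cite{K}. That a perturbation should bound the complexity is Cowieson's idea.

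Two hypotheses of \cite{S} need care. The H\"older exponent of the derivative must be read in the normalisation used there for jacobians. Also, density fails for some phase spaces that are pinched at a point. We prove density among all maps when the phase space lies locally on one side of a continuous graph, and among the maps whose images avoid the outer boundary in every case. Part IV, which is not needed for the proof, shows that the statement is false if either point is ignored.

\heading{II. THE INGREDIENTS.}

\section{Besov spaces on the dyadic grid}

Let $m$ be the Lebesgue measure and $\mathcal{D}^k$ the family of closed dyadic cubes of side $2^{-k}$ in $[0,1]^D$. Let $V_k$ be the space of functions that are a.e.\ constant on each cube of $\mathcal{D}^k$, and let $E_k\colon L^1\to V_k$ take averages on these cubes. Fix $q\in[1,\infty]$ and $s\in(0,1/D)$, and put
$$\sigma=Ds.$$
A \emph{representation} of $f$ is a series $f=\sum_{k\ge0}f_k$, with $f_k\in V_k$, of finite \emph{cost}
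$$c=\big\|(2^{k\sigma}|f_k|_1)_{k}\big\|_{\ell^q}.$$
It is \emph{positive} if every $f_k\ge0$, and it \emph{starts at $k$} if $f_j=0$ for $j<k$. Note that
\begin{equation}\label{tail}
\sum_{j>k}|f_j|_1\le \frac{2^{-k\sigma}}{2^\sigma-1}\,c .
\end{equation}
The Banach space $\B=\B^s_{1,q}$ consists of the functions that have a representation, and $|f|_\B$ is the infimum of the costs. Expanding $f_k$ in the atoms $m(Q)^{s-1}1_Q$ gives exactly the definition in \cite{AS,S}. Let $|f|_+$ be the infimum of the costs of the positive representations. We call $f$ \emph{$\B$-positive} if $|f|_+<\infty$.

\begin{proposition}\label{basic} Let $k\ge0$ and let $f$ have a representation of cost $c$.
\begin{itemize}
\item[A.] $f-E_kf$ has a representation starting at $k$, of cost at most $2c$.
\item[B.] $f$ has a representation starting at $k$, of cost at most $2c+2^{k\sigma}|f|_1$, which is positive if the given one is.
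\item[C.] For each $M\ge 0$ the set $\{g\colon |g|_+\le M\}$ is convex and compact in $L^1$.
\end{itemize}
\end{proposition}

\begin{proof}
For A write $f-E_kf=\sum_{j>k}(f_j-E_kf_j)$. For B add the term $E_kf\in V_k$. In the positive case, instead merge $f_0,\dots,f_k$ into one term of $V_k$, which lies between $0$ and $f$.

Convexity in C is clear. Given a sequence $g^i$ in the set, take positive representations of cost at most $M+1/i$. Since $\dim V_k<\infty$, they converge term by term along a subsequence. The limit is a positive representation of cost at most $M$, and the sums converge in $L^1$ by (\ref{tail}).
\end{proof}

\section{Branches and their complexity}

A \emph{good domain} is a nonempty bounded open subset of $\R^D$ whose boundary is covered by finitely many compact $C^1$ hypersurfaces with boundary. Fix a good domain $I$, rescaled to lie in $[0,1]^D$, and disjoint good domains $I_1,\dots,I_R\subset I$ that cover it up to a null set. Choose such hypersurfaces $M_1,\dots,M_\ell$ covering
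$$S=\bigcup_r\partial I_r.$$

For $\alpha>0$ let $\E$ be the set of maps $F$ whose branches $F_r\colon I_r\to I$ extend to $C^{1+\alpha}$ diffeomorphisms on neighbourhoods of $\overline I_r$, with $|D_xF_r\,v|>|v|$ for $x\in\overline I_r$ and $v\ne0$. It carries the product of the $C^{1+\alpha}$ topologies. The transfer operator is
$$\Phi f=\sum_r 1_{F_r(I_r)}\,\Big(\frac{f}{|\det DF_r|}\Big)\circ F_r^{-1}.$$
It is positive, $|\Phi f|_1\le|f|_1$ and $\int\Phi f\,dm=\int_If\,dm$. Its values vanish outside $I$, so our results also hold on the closed subspace of $\B$ formed by such functions. In Parts II and III we assume
$$\sigma<\gamma:=\min\{1,\alpha\}.$$

For a word $w=r_0\dots r_{n-1}$, a \emph{$w$-orbit} is a sequence $(x_0,\dots,x_n)$ with $x_j\in\overline I_{r_j}$ and $x_{j+1}=F_{r_j}(x_j)$ for $j<n$. An orbit has a choice of branch only at points of $S$. Let $X_w$ be the compact set of initial points of $w$-orbits, and $I_w\subset X_w$ the open set where $x_j\in I_{r_j}$ for all $j<n$. The map $F_w=F_{r_{n-1}}\circ\dots\circ F_{r_0}$ is a diffeomorphism near $X_w$. For the empty word take $X_w=\overline I$ and $F_w=\mathrm{id}$. Define
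$$\lambda_n=\min_{|w|=n}\ \min_{x\in X_w}\ \min_{|v|=1}|D_xF_w\,v|,\qquad
b_n=\max_x\#\{w\colon |w|=n,\ x\in X_w\}.$$
Splitting words gives $\lambda_{n+p}\ge\lambda_n\lambda_p$ and $b_{n+p}\le b_nb_p$. Every orbit can be continued, so $b_n\le b_{n+1}$.

A \emph{sheet} is an isometric copy of the graph of a $1$-Lipschitz function $\R^{D-1}\to\R$. A point within distance $t$ of a sheet $\Gamma$ is within vertical distance $2t$ of it. By Fubini's theorem, for $Q\in\mathcal{D}^k$,
\begin{equation}\label{layer}
m\{x\in Q\colon d(x,\Gamma)\le t\}\le 4t\,(\sqrt D\,2^{-k})^{D-1}.
\end{equation}
Let $S_n=\bigcup_{|w|=n}\partial I_w$. Let $c_n\ge1$ be the least integer such that every point has a neighbourhood in which $S_n$ is covered by $c_n$ sheets.

\begin{proposition}\label{count} We have $c_n\le\ell\,n\,b_n$.
\end{proposition}

\begin{proof}
A point of $\partial I_w$ lies in $X_w\setminus I_w$, so its $w$-orbit meets $S$ before time $n$. Hence $S_n$ is covered by the compact sets $X_v\cap F_v^{-1}(M_i)$ with $|v|<n$. A given point belongs to at most $\ell nb_n$ of them. A small neighbourhood of it misses the others, and meets each of these in a subset of a sheet, because $F_v^{-1}(M_i)$ is a $C^1$ hypersurface there.
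\end{proof}

\section{The image of an atom}

For the map $x\mapsto 2^ax \bmod 1$, the transfer operator sends $V_k$ to $V_{k-a}$ for $k\ge a$, which multiplies costs by $2^{-a\sigma}$. The general case differs from this only by a geometric tail.

\begin{proposition}\label{key}
Let $F\in\E$, $n\ge1$ and $C_0=4(2D+1)D^{D/2}$. Define $a\in\mathbb{Z}$ by
$$2^{-a-1}<C_0c_n/\lambda_n\le2^{-a}.$$
There is $k_0\ge\max\{a,0\}$ such that for all $k\ge k_0$ and $Q\in\mathcal{D}^k$ we can write
$$\Phi^n1_Q=\sum_{i\ge0}u_{Q,i},\qquad 0\le u_{Q,i}\in V_{k-a+i},\qquad |u_{Q,i}|_1\le4\cdot2^{-\gamma i}\,m(Q).$$
\end{proposition}

\begin{proof}
For $\phi\ge0$ let $L_j\phi\in V_j$ be equal, on each cube of $\mathcal{D}^j$, to the essential infimum of $\phi$ there. Put $W_w=I_w\cap\operatorname{int}Q$. We have
$$\phi:=\Phi^n1_Q=\sum_{|w|=n}\phi_w,\qquad \phi_w=|\det DF_w^{-1}|\,1_{F_w(W_w)}.$$
The sets $W_w$ are disjoint, and their boundaries lie in $Z=\partial Q\cup(S_n\cap Q)$. If $k_0$ is large, the Lebesgue number lemma shows that $Z$ is covered by $2D+c_n$ sheets. Let $H$ be a common $\gamma$-H\"older constant for the finitely many functions $\log|\det DF_w^{-1}|$ on the compact sets $F_w(X_w)$. It may depend on $n$.

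We claim that for $x\in W_w$
\begin{equation}\label{dist}
d\big(F_wx,\partial F_w(W_w)\big)\ge\lambda_n\,d(x,Z).
\end{equation}
Indeed, a shortest segment from $F_wx$ to $\partial F_w(W_w)$ stays in $F_w(\overline W_w)$. Its preimage joins $x$ to $\partial W_w$ and is at least $\lambda_n$ times shorter.

Let $\delta=\sqrt D\,2^{-j}$. If $x\in W_w$ and $d(x,Z)>\delta/\lambda_n$, then by (\ref{dist}) a cube of $\mathcal{D}^j$ containing $y=F_wx$ lies in $F_w(W_w)$. Thus $L_j\phi_w(y)\ge(1-H\delta^\gamma)\phi_w(y)$. At all other points use $L_j\phi_w\ge0$. The change of variables $y=F_wx$ gives
$$\int(\phi_w-L_j\phi_w)\,dm\le H\delta^\gamma m(W_w)+m\{x\in W_w\colon d(x,Z)\le\delta/\lambda_n\}.$$
Sum over $w$. Since $\sum_wL_j\phi_w\le L_j\phi\le\phi$, we obtain from (\ref{layer})
$$|\phi-L_j\phi|_1\le\Big(H(\sqrt D\,2^{-j})^\gamma+\frac{C_0c_n}{\lambda_n}\,2^{k-j}\Big)m(Q).$$
Increase $k_0$ so that $H(\sqrt D\,2^{a-k_0})^\gamma\le1$. For $j=k-a+i$ with $i\ge0$, the right side is then at most $2\cdot2^{-\gamma i}m(Q)$. Now take $u_{Q,0}=L_{k-a}\phi$ and, for $i\ge1$,
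$$u_{Q,i}=L_{k-a+i}\phi-L_{k-a+i-1}\phi .$$
These functions are nonnegative and their sum is $\phi$. The required bounds follow from $u_{Q,0}\le\phi$ and $u_{Q,i}\le\phi-L_{k-a+i-1}\phi$.
\end{proof}

\section{Small perturbations}

Call $F\in\E$ \emph{inward} if $F_r(\overline I_r)\subset I$ for every $r$. This is an open condition. Fix an integer $p>1+\alpha$, and let $C^p_b$ be the Banach space of $C^p$ maps $\R^D\to\R^D$ that are bounded together with their derivatives up to order $p$. Each branch is bi-Lipschitz near $\overline I_r$. So if $F$ is inward and $\psi\in C^p_b$ is small, the branches $F_r+\psi$ define an inward map $F+\psi\in\E$ close to $F$.

\subsection{Orbits that meet the discontinuities}

\begin{proposition}\label{bounded}
Every inward map is a limit of maps with $b_n\le R^D$ for all $n$.
\end{proposition}

\begin{proof}
For $n\ge1$ let $Y_n$ be the closed set of tuples $(x_0,\dots,x_n)\in(\R^D)^{n+1}$ such that either $x_n=x_0\in S$, or $x_j\in S$ for at least $D+1$ indices $j$. It is covered by finitely many $C^1$ manifolds of dimension $nD-1$. An orbit is \emph{bad} if it belongs to some $Y_n$ and $x_0,\dots,x_{n-1}$ are distinct.

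\smallskip
\noindent\emph{Step 1. There are arbitrarily small $\psi$ such that $F+\psi$ has no bad orbit.}
We work in a small open ball around $0$ in $C^p_b$. Fix a word $w=r_0\dots r_{n-1}$ and disjoint closed balls $U_0,\dots,U_{n-1}\subset\R^D$ with rational centres and radii. Let $A$ be the set of $\psi$ for which $F+\psi$ has a $w$-orbit in $Y_n$ with $x_j\in U_j$ for $j<n$. It is closed, by compactness. There are countably many such sets, so by Baire's theorem it suffices to show that $A$ has empty interior.

Take smooth compactly supported functions $\chi_j$, equal to $1$ on $U_j$ and to $0$ on the other balls. Fix $\psi$, and let $v=(v_0,\dots,v_{n-1})\in\R^{nD}$. If $\psi+\sum_j\chi_jv_j\in A$, the corresponding orbit satisfies
$$v_j=x_{j+1}-F_{r_j}(x_j)-\psi(x_j),\qquad j<n.$$
So $v$ lies in a fixed Lipschitz image of a subset of $Y_n$, which is a null set in $\R^{nD}$. Arbitrarily small $v$ avoid this set, and $\psi$ is not an interior point of $A$.

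\smallskip
\noindent\emph{Step 2. If there is no bad orbit then $b_n\le R^D$.}
No orbit returns to a point of $S$, since a shortest such return would be bad. Now consider an orbit that ends in $S$. If it repeated a point, it would contain a cycle outside $S$. On that cycle there is no choice of branch, so the orbit could never leave it to reach $S$. Its points are therefore distinct, and as it is not bad it meets $S$ at most $D$ times. Truncating at the last visit, we see that every orbit meets $S$ at most $D$ times. An orbit from a given point thus involves at most $D$ choices, each among at most $R$ branches.
\end{proof}

\subsection{The point of least expansion}

\begin{proposition}\label{slack}
Every inward map is a limit of inward maps with $\lambda_2>\lambda_1^2$.
\end{proposition}

\begin{proof}
Choose $r$, $z\in\overline I_r$ and unit vectors $e,u$ with $D_zF_r\,e=\lambda_1(F)\,u$. The function
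$$\chi(x)=\frac{\langle x-z,e\rangle}{\sqrt{1+|x-z|^2}}$$
satisfies $\nabla\chi(z)=e$ and $|\nabla\chi(x)|<1$ for $x\ne z$. Let $G=F-t\chi u+v$, where $t>0$ is small and the small vector $v$ is chosen so that no branch of $G$ fixes $z$. Then $\lambda_1(G)=\lambda_1(F)-t$, and this minimum is attained only at $z$. No orbit of $G$ is at $z$ twice in a row. By compactness $\lambda_2(G)>\lambda_1(G)^2$.
\end{proof}

\subsection{The outer boundary}

Call $I$ \emph{one-sided} if near each boundary point, in suitable orthonormal coordinates, it is the region strictly above the graph of a continuous function. Cubes, convex domains, Lipschitz domains and domains with $C^1$ boundary are one-sided. We never ask this of the pieces $I_r$.

\begin{proposition}\label{push}
If $I$ is one-sided, the inward maps are dense in $\E$.
\end{proposition}

\begin{proof}
Cover $\partial I$ by finitely many such charts, with upward directions $e_i$. Take smooth $\chi_i\ge0$, compactly supported in the charts, with $\sum_i\chi_i>0$ on $\partial I$. For small $t>0$, the map $x\mapsto x+t\chi_i(x)e_i$ sends $\overline I\cap\{\chi_i>0\}$ into $I$ and fixes the rest of $\overline I$. The composition $h_t$ of these diffeomorphisms therefore sends $\overline I$ into $I$. So $h_t\circ F$ is inward, and it tends to $F$ as $t\to0$.
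\end{proof}

\heading{III. THE THEOREMS.}

\section{Maps with an a priori estimate}

The results of Lasota and Yorke \cite{LY} do not extend to every piecewise expanding map in higher dimensions, as Tsujii \cite{Ts} and Buzzi \cite{B} showed. One usually asks that expansion dominate complexity, and we do so first.

\begin{theorem}\label{apriori}
Let $F\in\E$ and $\theta=\liminf_n(c_n/\lambda_n)^{1/n}$. Then $\Phi$ is bounded on $\B$ and
$$r_{ess}(\Phi,\B)\le\theta^\sigma.$$
If $\theta<1$, the following also hold.
\begin{itemize}
\item[A.] For each $\kappa\in(\theta^\sigma,1)$ there is $C$ such that $|\Phi^jf|_\B\le C\kappa^j|f|_\B+C|f|_1$ for all $j\ge0$ and $f\in\B$.
\item[B.] $F$ has an absolutely continuous invariant probability, and $\Phi$ is quasi-compact on $\B$, with spectral radius $1$.
\item[C.] The density $\rho$ of every such probability is $\B$-positive, and its support $\{\rho>0\}$ is open up to a null set.
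\end{itemize}
\end{theorem}

\begin{proof}
Fix $n$, and take $a$ and $k_0$ from Proposition \ref{key}. Suppose that
$$f=\sum_{k\ge k_0}\sum_{Q\in\mathcal{D}^k}d_Q1_Q$$
is a representation of cost $c$ starting at $k_0$. Then, with absolute convergence in $L^1$,
$$\Phi^nf=\sum_{i\ge0}\ \sum_{k\ge k_0}\Big(\sum_{Q\in\mathcal{D}^k}d_Q\,u_{Q,i}\Big).$$
The bracket belongs to $V_{k-a+i}$. For fixed $i$, the sum over $k$ is thus a representation of cost at most $4\cdot2^{-\gamma i}2^{(i-a)\sigma}c$. Adding these, we get a representation of $\Phi^nf$ of cost at most $\tau_nc$, where
$$\tau_n=\frac{4(2C_0)^\sigma}{1-2^{\sigma-\gamma}}\Big(\frac{c_n}{\lambda_n}\Big)^\sigma .$$
It is positive if all $d_Q\ge0$. With $K_n=\tau_n2^{k_0\sigma}$, Proposition \ref{basic} now gives, for every $f\in\B$,
\begin{align}
|\Phi^n(f-E_{k_0}f)|_\B&\le2\tau_n|f|_\B,\label{e1}\\
|\Phi^nf|_\B&\le2\tau_n|f|_\B+K_n|f|_1,\label{e2}\\
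|\Phi^nf|_+&\le2\tau_n|f|_++K_n|f|_1.\label{e3}
\end{align}
By (\ref{e2}) with $n=1$, the operator $\Phi$ is bounded. Since $\Phi^nE_{k_0}$ has finite rank, (\ref{e1}) gives $r_{ess}(\Phi,\B)^n\le2\tau_n$ for every $n$. Hence $r_{ess}(\Phi,\B)\le\theta^\sigma$.

Suppose that $\theta^\sigma<\kappa<1$, and fix $n$ with $2\tau_n\le\kappa^n$. Iterating (\ref{e2}) proves A. Put $T=\Phi^n$ and
$$\mathcal{K}=\{g\colon |g|_+\le1+K_n/(1-\kappa^n)\},$$
a compact convex subset of $L^1$. If $u\ge0$ is a dyadic step function with $|u|_1=1$, then $T^ju\in\mathcal{K}$ for all large $j$, by (\ref{e3}).

Take such a $u$ supported in $I$. The Ces\`aro averages of the $T^ju$ accumulate in $L^1$ at a probability density $g$ with $Tg=g$. Then $\frac1n\sum_{j<n}\Phi^jg\in\B$ is an invariant density. So $1$ is an eigenvalue, and together with A this proves B.

Finally let $\rho\in L^1$ be any invariant probability density. We have
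$$|T^jE_k\rho-\rho|_1\le|E_k\rho-\rho|_1 .$$
Taking $k$ large and then $j$ large, we see that $\rho$ is in the closure of $\mathcal{K}$, which is $\mathcal{K}$. So $\rho=\sum_Qd_Q1_Q$ with $d_Q\ge0$. Up to a null set, $\{\rho>0\}$ is the union of the open sets $I\cap\operatorname{int}Q$ with $d_Q>0$.
\end{proof}

\section{Generic maps}

Cowieson \cite{C} found invariant densities of bounded variation for generic maps with $C^2$ branches. The following is the Besov counterpart due to Smania \cite{S}, with an explicit generic set that does not depend on $s$ or $q$.

\begin{theorem}\label{main}
Let $\{I_r\}_r$ be a finite partition of a good domain $I\subset\R^D$ into good domains, let $\alpha>0$, and put
$$\mathcal{G}=\{F\in\E\colon\ b_n\lambda_1^n<\lambda_n\text{ for some }n\ge1\}.$$
\begin{itemize}
\item[A.] $\mathcal{G}$ is open, and its closure contains every inward map. If $I$ is one-sided, $\mathcal{G}$ is open and dense in $\E$.
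\item[B.] Let $F\in\mathcal{G}$, $0<Ds<\min\{1,\alpha\}$ and $q\in[1,\infty]$. Then $\Phi$ is quasi-compact on $\B^s_{1,q}$, with
$$r_{ess}(\Phi,\B^s_{1,q})<\Big(\inf_x\min_{|v|=1}|D_xF\,v|\Big)^{-Ds},$$
and the Lasota--Yorke inequality holds for $(L^1,\B^s_{1,q})$. Absolutely continuous invariant probabilities exist. Each has a $\B^s_{1,q}$-positive density, whose support is open up to a null set.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of A]
Suppose that $F^i\to F$. A limit of $w$-orbits of the $F^i$ is a $w$-orbit of $F$, and the derivatives along them converge. As there are finitely many words of each length, $b_n$ is upper semicontinuous and $\lambda_n$ is lower semicontinuous in $F$. Moreover $\lambda_1$ is continuous. So $\mathcal{G}$ and $\{\lambda_2>\lambda_1^2\}$ are open.

Given an inward map, apply Proposition \ref{slack} and then Proposition \ref{bounded}. We get an arbitrarily close map with $\lambda_2>\lambda_1^2$ and $b_n\le R^D$ for all $n$. It belongs to $\mathcal{G}$, because for large $n$
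$$b_{2n}\lambda_1^{2n}\le R^D\lambda_1^{2n}<\lambda_2^n\le\lambda_{2n}.$$
Proposition \ref{push} gives the last assertion.
\end{proof}

\begin{proof}[Proof of B]
Take $n$ with $b_n\lambda_1^n<\lambda_n$. By Proposition \ref{count},
$$c_{nj}/\lambda_{nj}\le\ell\,nj\,(b_n/\lambda_n)^j\qquad\text{for all }j\ge1.$$
Hence $\theta\le(b_n/\lambda_n)^{1/n}<1/\lambda_1<1$, and Theorem \ref{apriori} applies.
\end{proof}

\begin{remark}
The proof in \cite{S} starts from a number $B$, independent of $n$, such that locally at most $B$ domains of $F^n$ meet, each bounded by at most $B$ hypersurfaces. For such a map $c_n\le B^2$, so $\theta\le1/\lambda_1$. Theorem \ref{apriori} therefore gives all the conclusions stated in \cite{S} for these maps, on any good domain.
\end{remark}

\heading{IV. COMPARISON WITH THE LITERATURE.}

\section{Smania's H\"older exponent}

The theorem in \cite{S} is stated for smoothness $1+\beta+\epsilon$, with $0<s<\beta<1/D$. The estimate for H\"older jacobians on which its proof rests assumes the modulus of continuity $d(x,y)^{D(\beta+\epsilon)}$. With that normalisation the Euclidean exponent is $\alpha=D(\beta+\epsilon)>Ds$, and Theorem \ref{main} covers the whole range. Reading $\beta+\epsilon$ as a Euclidean exponent would allow $\alpha<Ds$, where the statement fails.

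\begin{proposition}
If $\alpha<\sigma$, there is no nonempty open set of maps in $\E$ whose transfer operators all preserve $\B$.
\end{proposition}

\begin{proof}
For a set $U$ let
$$N_U(f)=\sup_{t>0}\ t^{-D-\sigma}\iint_{x,y\in U,\ |x-y|<t}|f(x)-f(y)|\,dx\,dy .$$
For $f\in V_k$ the integral is at most $Ct^D\min\{1,2^kt\}|f|_1$. Summing over $k$ shows that $N_U$ is finite on $\B$. Finiteness is preserved by bi-Lipschitz changes of variable and by composition with Lipschitz functions.

Suppose that $F$ lies in such an open set, and fix a dyadic cube $Q\subset I_r$ and a vector $e$. Replace $F_r$ by $G_r=F_r+\eta\psi e$, where $\psi$ is a real $C^{1+\alpha}$ function supported in a fixed closed ball in $\operatorname{int}Q$. For small $\eta$ we have $\Phi_G1_Q\in\B$, hence $N_Q(\det DG_r)<\infty$. But
$$\det DG_r=\det DF_r+\eta\langle Y,\nabla\psi\rangle,\qquad Y=\operatorname{adj}(DF_r)\,e .$$
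So $N_Q(\langle Y,\nabla\psi\rangle)$ is finite for every $\psi$. By the uniform boundedness principle it is at most $C|\psi|_{C^{1+\alpha}}$. Choose $e$ and a smooth $\chi$ supported in the ball so that $Y_1\chi\not\equiv0$. The functions $\psi=\xi^{-1-\alpha}\chi(x)\sin(\xi x_1)$ are bounded in $C^{1+\alpha}$ as $\xi\to\infty$, and
$$\langle Y,\nabla\psi\rangle=\xi^{-\alpha}\big(Y_1\chi\cos(\xi x_1)+O(1/\xi)\big).$$
Taking $t=1/\xi$ gives $N_Q(\langle Y,\nabla\psi\rangle)\ge c\,\xi^{\sigma-\alpha}$ with $c>0$, a contradiction.
\end{proof}

\section{Pinched phase spaces}

In \cite{S} density is asserted for every good domain $I$, provided the boundaries of the pieces are Whitney stratified. We did not need the stratification, but some condition on $I$ is unavoidable. In the next example the shape of $I$ forces a cutting and stacking like that of \cite{Ts,B}.

\begin{proposition}
There are a good domain $I\subset\R^2$, a partition of it into good domains with Whitney stratified boundaries, and a nonempty open subset of $\E$ on which both quasi-compactness on $\B$ and the Lasota--Yorke inequality fail, for all $0<\sigma<\min\{1,\alpha\}$.
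\end{proposition}

\begin{proof}
We use the dyadic squares of $[-1,1]^2$. For $n\ge3$ put $a_n=4^{-n^2}$ and $J_n=[a_n,4^na_n]$. Let $\omega\ge0$ be a smooth even function that vanishes exactly at $0$ and on the intervals $\pm J_n$. Put $\varphi(x)=\int_0^1\omega(tx)\,dt$, and scale $\omega$ so that $|\varphi'|\le1/4$ on $[-1,1]$. Then $\varphi$ is smooth, even and vanishes only at $0$. The function $x\varphi(x)$ is nondecreasing, and is constant on each $J_n$. In particular $\varphi(2x)\ge\varphi(x)/2$. Let
$$I=\{|x|<1,\ 0<y<\varphi(x)\}.$$
For $r=0,1,2,3$ define
$$I_r=\Big\{|x|<\tfrac12,\ \tfrac r4\varphi(x)<y<\tfrac{r+1}4\varphi(x)\Big\},\qquad F_r(x,y)=2\big(x,\ y-\tfrac r4\varphi(x)\big).$$
These branches are expanding and map into $I$. Cut the rest of $I$ into small pieces, along vertical lines and curves $y=c\varphi(x)$, and map each piece into $I$ by a similarity of ratio $2$. All boundaries consist of finitely many smooth compact arcs that meet only at endpoints, so they are Whitney stratified.

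Let $G\in\E$ be $C^1$-close to $F$, and let $r\le3$. The connected set $G_r(\overline I_r)\subset\overline I$ meets both half-planes $\pm x>0$. So it contains the origin, and is disconnected by its removal. The origin is the only point that disconnects $\overline I_r$, hence $G_r(0)=0$. Integrating $DG_r$ along the curves $y=c\varphi(x)$, we see that $G_r$ multiplies the abscissa of each point by a factor in $[3/2,3]$.

Choose $k$ with $\varphi(a_n)/4<2^{-k}\le\varphi(a_n)/2$. The dyadic square $Q$ of side $2^{-k}$ with lower left corner $(a_n,0)$ lies in $\overline I$, over $[a_n,2a_n]$. Put $u=1_Q/m(Q)$, so that $|u|_\B\le C2^{k\sigma}$. The probability density $f=\Phi_G^nu$ is carried by the part of $I$ over $[(3/2)^na_n,2\cdot3^na_n]\subset J_n$. Hence it is carried by the strip
$$0<y<h:=4\,(2/3)^n2^{-k}.$$
If $2h\le2^{-j}<4h$, at least half of the mass of $E_jf$ lies outside this strip. By Proposition \ref{basic}.A, its proof and (\ref{tail}),
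$$\tfrac12\le|f-E_jf|_1\le Ch^\sigma|f|_\B .$$
Thus $\|\Phi_G^n\|_\B\ge c\,(3/2)^{n\sigma}$, with $c>0$ independent of $n$. This excludes the Lasota--Yorke inequality, which would bound the powers of $\Phi_G$. It also shows that the spectral radius exceeds $1$. A contraction of $L^1$ has no eigenvalue of modulus greater than $1$, so $\Phi_G$ is not quasi-compact.
\end{proof}

\section{Other function spaces}

Under a priori estimates on the complexity, Saussol \cite{Sa} proved quasi-compactness on spaces of bounded oscillation, and Liverani \cite{L} gave an elementary treatment on $BV$ for $C^2$ branches. Both obtain open supports in their settings. Thomine \cite{T} and Baladi and Castorrini \cite{BC} bound the essential spectral radius on the Sobolev spaces $H^t_p$ with $p>1$, for general weights. Thomine's proof relies on complex interpolation and on the multiplier theorems of Marcinkiewicz and Strichartz. These results do not concern $\B^s_{1,q}$ or positive representations. Proposition \ref{key} is closest to Saussol's estimate. It is shorter because it is needed only for the indicator of a single cube, and only from below.

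\begin{thebibliography}{99}

\bibitem{AS} A. Arbieto and D. Smania, \emph{Transfer operators and atomic decomposition}, arXiv:1903.06943.

\bibitem{BC} V. Baladi and R. Castorrini, \emph{Thermodynamic formalism for piecewise expanding maps in finite dimension}, arXiv:2304.05910.

\bibitem{B} J. Buzzi, \emph{No or infinitely many a.c.i.p. for piecewise expanding $C^r$ maps in higher dimensions}, Comm. Math. Phys. 222 (2001), 495--501.

\bibitem{C} W. J. Cowieson, \emph{Absolutely continuous invariant measures for most piecewise smooth expanding maps}, Ergodic Theory Dynam. Systems 22 (2002), 1061--1078.

\bibitem{K} G. Keller, \emph{Generalized bounded variation and applications to piecewise monotonic transformations}, Z. Wahrsch. Verw. Gebiete 69 (1985), 461--478.

\bibitem{LY} A. Lasota and J. A. Yorke, \emph{On the existence of invariant measures for piecewise monotonic transformations}, Trans. Amer. Math. Soc. 186 (1973), 481--488.

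\bibitem{L} C. Liverani, \emph{Multidimensional expanding maps with singularities: a pedestrian approach}, arXiv:1110.2001.

\bibitem{Sa} B. Saussol, \emph{Absolutely continuous invariant measures for multidimensional expanding maps}, Israel J. Math. 116 (2000), 223--248.

\bibitem{Sbesov} D. Smania, \emph{Besov-ish spaces through atomic decomposition}, Anal. PDE 15 (2022), 123--174.

\bibitem{S} D. Smania, \emph{Transfer operators, atomic decomposition and the Bestiary}, arXiv:1903.06976.

\bibitem{T} D. Thomine, \emph{A spectral gap for transfer operators of piecewise expanding maps}, arXiv:1006.2608.

\bibitem{Ts} M. Tsujii, \emph{Piecewise expanding maps on the plane with singular ergodic properties}, Ergodic Theory Dynam. Systems 20 (2000), 1851--1857.

\end{thebibliography}

\end{document}
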